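\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\blank}{{\bullet}}

\begin{document}

\title{Degeneracies in cubical models of higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a precubical set with fillers for open boxes can be given degeneracies. A marked precubical set satisfying the comical filling conditions underlies a comical set, with degeneracies and connections, if and only if it admits a degeneracy operator in the last coordinate alone. Analogous criteria hold for cubical quasicategories and Kan complexes. A Kan precubical set admits degeneracies exactly when the James map from its realization to $\Omega S^2$ is, up to homotopy, the projection from a product, and no test in bounded dimension can decide this. We also show that marked precubical sets with one degeneracy operator in each dimension model $(\infty,n)$-categories.
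\end{abstract}

\maketitle

\section*{Introduction}

Rourke and Sanderson \cite{RS} proved that every semisimplicial set satisfying the Kan condition admits degeneracies, and McClure \cite{McClure} later found a combinatorial proof. Steimle \cite{Steimle} extended the theorem to quasicategories, where it suffices to have an idempotent equivalence at each vertex. Oldervoll \cite{Oldervoll} compares this and other unitality conditions for inner Kan spaces, among them the existence of initial and terminal degeneracies. These results allow one to construct a space or an $\infty$-category by specifying only its faces.

The same question arises for \emph{precubical sets}, which have cubical faces and no other operators. Steiner \cite{Steiner} recovered the degeneracies in the cubical nerve of a strict $\omega$-category from unique thin fillers. Antolini \cite{Antolini02} and Doherty \cite{Doherty} constructed connections in Kan complexes and in comical sets, respectively, assuming that degeneracies are already present. However, the direct cubical analogue of the Rourke--Sanderson theorem is false. The terminal precubical set $T$ has the homotopy type of $\Omega S^2$ \cite{FRS,AW}, and it is a retract of every non-empty precubical set with degeneracies. So a Kan precubical set with contractible realization has none. To our knowledge, no criterion for the existence of cubical degeneracies was known, even for Kan complexes.

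We give such a criterion. An \emph{outer degeneracy} assigns to each $n$-cube a marked $(n+1)$-cube, subject to the face identities for the degeneracy in the last coordinate.

\begin{theorem*}[cf.\ Corollary \ref{cor:comical} and Theorem \ref{thm:kan}]
A marked precubical set underlies a comical set if and only if it satisfies the comical filling conditions and admits an outer degeneracy. A Kan precubical set $K$ admits degeneracies if and only if there is a map $|K|\to F$ to a CW complex which, together with the canonical map $|K|\to|T|\simeq\Omega S^2$, induces a homotopy equivalence $|K|\to F\times|T|$. In both cases, the degeneracies can be chosen together with connections.
\end{theorem*}

In contrast with Steimle's condition, an outer degeneracy involves cubes of all dimensions. Example \ref{ex:twisted} shows that this is unavoidable.

We construct the missing operators one cube at a time and assemble them by skeletal induction, as is done for connections in \cite{Doherty}. The main step is the case of a single cube, where degeneracies and connections are built simultaneously. We sort these operators into infinite families, which we call \emph{ladders}. The possible values on one ladder form a Kan semisimplicial set, and the Rourke--Sanderson theorem selects a coherent family of values from it.

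\subsection*{Organization of the paper}

Section \ref{sec:background} fixes notation and records the results that we use. In Section \ref{sec:construction}, we construct all degeneracies from an outer one, and deduce the criteria for comical sets and cubical quasicategories. Section \ref{sec:kan} identifies the obstruction in the Kan case. In Section \ref{sec:homotopy}, we show that forgetting all operators except the faces and the outer degeneracy does not change the homotopy theory of comical sets. Appendix \ref{app:extension} proves an extension property of Kan precubical sets which is needed in Section \ref{sec:kan}.

\section{Background}\label{sec:background}

\subsection{Precubical and cubical sets}

We consider the following maps between the posets $[1]^n$. The \emph{face} $\bd_{i,\eps}$ inserts the constant $\eps$ as the $i$-th coordinate. The \emph{degeneracy} $\sigma_i$ deletes the $i$-th coordinate. The \emph{negative} and \emph{positive connections} $\gamma_{i,0}$ and $\gamma_{i,1}$ replace coordinates $i$ and $i+1$ by their maximum and minimum.

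A \emph{precubical set} is a presheaf on the category generated by faces, and a \emph{minimal cubical set} is a presheaf on the category generated by faces and degeneracies. Without further qualification, a \emph{cubical set} has faces, degeneracies and negative connections. Operators act on the right. We write $\square^n$ for the representable precubical sets and $\square^n_0$ for the representable cubical sets. The forgetful functor $U$ from cubical to precubical sets preserves colimits and has a left adjoint $L$.

The geometric product $A\otimes B$ of precubical sets has a $(k+l)$-cube $a\otimes b$ for each $a\in A_k$ and $b\in B_l$, so that $\square^k\otimes\square^l=\square^{k+l}$. The functor $L$ takes it to the geometric product of cubical sets, and there is a natural map $UX\otimes UY\to U(X\otimes Y)$.

We record a face of $\square^m$ as a string $\delta\in\{0,1,*\}^m$, with $*$ in the free coordinates. A \emph{facet} is a face of codimension one. The \emph{open box} $\sqcap^m_{i,\eps}$ is the union of the facets other than $\bd_{i,\eps}$. A precubical or cubical set is \emph{Kan} if all open boxes of dimension $m\geq1$ in it have fillers.

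By the normal form of \cite[Thm.~5.1]{GM}, a cube $[1]^m\to[1]^n$ of $\square^n_0$ either has a constant coordinate, and so lies in $\bd\square^n_0$, or is surjective. It is degenerate exactly when it is not injective. The surjections correspond to \emph{words}. These are strings $w$ of length $m$ consisting of \emph{letters} $1,\dots,n$ and \emph{blanks} $\blank$, in which every letter occurs and the letters are weakly increasing. The $j$-th coordinate of $w$ is the maximum of the variables in the positions labelled $j$. Thus $12\cdots n$ is the identity, and $w\blank=w\sigma_{m+1}$. The facets $w\bd_{i,\eps}$ are as follows:
\begin{itemize}
\item if the $i$-th entry is a blank, both are obtained by deleting it;
\item if it is a letter occurring more than once, then $w\bd_{i,0}$ is obtained by deleting it, while $w\bd_{i,1}$ lies in $\bd\square^n_0$;
\item if it is a letter occurring only once, both lie in $\bd\square^n_0$.
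\end{itemize}

The next lemma is a form of the Eilenberg--Zilber argument.

\begin{lemma}\label{lem:injective}
Let $X$ be a cubical set with no non-degenerate cubes above dimension $n$. If a precubical map $u\colon UX\to K$ is injective in dimensions at most $n$, then it is injective.
\end{lemma}

\begin{proof}
Suppose that $u(x\phi)=u(y\psi)$, where $x,y$ are non-degenerate, $\phi,\psi$ are words, and $\dim y\leq\dim x$. Any section $\delta$ of $\phi$ is a composite of faces, so $u(x)=u(y\psi\delta)$, and hence $x=y\psi\delta$. As $x$ is non-degenerate, $\psi\delta$ is injective. It follows that $\dim x=\dim y$, that $\psi\delta=\id$, and that $x=y$. By symmetry, $\phi$ and $\psi$ have the same sections. The $i$-th entry of a word is the letter $j$ exactly when some section has its $j$-th free coordinate in position $i$, so $\phi=\psi$.
\end{proof}

We will use the following theorem as a tool.

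\begin{theorem}[{\cite{RS,McClure}}]\label{thm:RS}
A semisimplicial set in which all horns of positive dimension have fillers underlies a simplicial set. In particular, for each vertex $z$ it contains a sequence of simplices, one in each dimension and beginning with $z$, such that all facets of each term equal the preceding term.
\end{theorem}

\subsection{Markings}

A \emph{marked} precubical set has a distinguished set of cubes of positive dimension, which maps are required to preserve. In a marked cubical set, all degenerate cubes must also be marked. Unless stated otherwise, a cubical set is given no further markings. We write $A^\sharp$ for $A$ with all cubes of positive dimension marked. A cube $a\otimes b$ is marked when $a$ or $b$ is.

A face $\delta$ of $\square^m$ is \emph{critical} for $(i,\eps)$ if $\delta_i=*$ and, reading away from position $i$ in either direction, the first entry different from $1-\eps$, if there is one, is $*$. There is exactly one critical edge. An open box $\sqcap^m_{i,\eps}\to K$ is \emph{comical} if it sends all proper critical faces to marked cubes. Consider the following conditions on $K$.
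\begin{itemize}
\item[$(\mathrm F_m)$] Every comical open box of dimension $m$ has a marked filler.
\item[$(\mathrm M_m)$] If all the facets in a comical open box of dimension $m$ are marked, then so is the remaining facet of any marked filler.
\end{itemize}
We call $K$ \emph{semi-comical} if it satisfies $(\mathrm F_m)$ for $m\geq1$ and $(\mathrm M_m)$ for $m\geq2$. In particular, $K^\sharp$ is semi-comical exactly when $K$ is Kan.

A \emph{comical set} \cite{CKM,DKM} is a marked cubical set, with any choice of connections, whose underlying marked precubical set is semi-comical. The additional conditions of being \emph{saturated} and \emph{$n$-trivial} are likewise extension properties along monomorphisms of marked precubical sets, so they make sense for semi-comical sets.

\begin{theorem}[\cite{DKM}]\label{thm:DKM}
Marked cubical sets carry a model structure whose cofibrations are the monomorphisms and whose fibrant objects are the (saturated, $n$-trivial) comical sets. It is monoidal for $\otimes$, the maps defining $(\mathrm F_m)$ and $(\mathrm M_m)$ are trivial cofibrations, and it is Quillen equivalent to the corresponding complicial model structure.
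\end{theorem}

\begin{theorem}[{\cite[\S3]{Doherty}}]\label{thm:Doherty}
Every comical set with negative connections underlies a comical set with both kinds of connections.
\end{theorem}

\subsection{Geometric realization}

We work with compactly generated spaces. Realization sends $\square^n$ and $\square^n_0$ to $[0,1]^n$, and satisfies $|LA|=|A|$ and $|A\otimes B|=|A|\times|B|$. Cubical sets carry a model structure whose cofibrations are the monomorphisms, whose fibrations are defined by open box filling, and whose weak equivalences are detected by realization. Realization and the singular functor $\Sing$ form a Quillen equivalence with spaces; see \cite{Cisinski,Maltsiniotis,DKLS}.

The terminal precubical set $T=U\square^0_0$ has one cube in each dimension. Its realization is the James construction on $S^1$, so $|T|\simeq\Omega S^2$ \cite{James,FRS}. We call the canonical map $p\colon|K|\to|T|$ the \emph{James map} of $K$. For a cubical set $X$, let $e\colon|UX|\to|X|$ be the realization of the counit. For singular cubical sets, a splitting of the following kind is due to Antolini and Wiest \cite{AW}.

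\begin{lemma}\label{lem:split}
For every cubical set $X$, the map $(e,p)\colon|UX|\to|X|\times|T|$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Both sides preserve colimits and send monomorphisms to cofibrations. By skeletal induction and the gluing lemma, we may assume that $X=\square^n_0$. We must then show that $U\square^n_0\to T$ realizes to a homotopy equivalence. For $n\geq1$, the connection $\gamma_{n,0}$ induces a map $U\square^n_0\otimes\square^1\to U\square^n_0$, which is a homotopy from the identity to $U(\bd_{n,1}\sigma_n)$. Thus $U\sigma_n\colon U\square^n_0\to U\square^{n-1}_0$ realizes to a homotopy equivalence, and we conclude by induction on $n$.
\end{proof}

\section{Construction of degeneracies}\label{sec:construction}

\subsection{Outer degeneracies}

\begin{definition}
An \emph{outer degeneracy} on a marked precubical set $K$ is a family of functions $s\colon K_n\to K_{n+1}$, taking marked values, such that for $x\in K_n$,
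\[
s(x)\bd_{n+1,\eps}=x,\qquad s(x)\bd_{i,\eps}=s(x\bd_{i,\eps})\quad(1\leq i\leq n).
\]
Equivalently, it is a map $K\otimes(\square^1)^\sharp\to K$ which is the identity on both ends. For unmarked $K$ we omit the marking condition. A map of marked precubical sets with outer degeneracies is \emph{reflexive} if it commutes with them.
\end{definition}

For a marked cubical set $X$, we always give $UX$ the outer degeneracy $x\mapsto x\sigma_{n+1}$. The goal of this section is the following converse.

\begin{theorem}\label{thm:main}
Let $K$ be a marked precubical set satisfying $(\mathrm F_m)$ for $m\geq2$ and $(\mathrm M_m)$ for $m\geq3$, and let $s$ be an outer degeneracy on $K$. Then there is a marked cubical set $X$ with $UX=K$, such that $x\sigma_{n+1}=s(x)$ for all $x\in K_n$.
\end{theorem}

Most of the work lies in defining all operators on one cube, given that they are defined on its boundary.

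\begin{proposition}\label{prop:one-cube}
Let $K$ and $s$ be as in Theorem \ref{thm:main}. Let $v\colon U\bd\square^n_0\to K$ be a reflexive map, and let $x\in K_n$ satisfy $x\bd_{i,\eps}=v(\bd_{i,\eps})$ for all $i,\eps$. Then $v$ extends to a reflexive map $u\colon U\square^n_0\to K$ with $u(\id)=x$.
\end{proposition}

A low-dimensional case shows how connections enter the construction.

\begin{example}
Let $x$ be an edge with target $b$, and suppose that the connection $u(11)$ has been defined. The degeneracy $x\sigma_1$, which $s$ does not provide, should be $u(\blank1)$. Now $\blank1$ is the $(1,0)$-facet of the word $1\blank1$. Of the other five facets of this word, two are $11$, one is $1\blank$, and two are constant at the target. Their images $u(11)$, $s(x)$ and $s^2(b)$ form a comical open box, and filling it gives a candidate for $x\sigma_1$.

We cannot continue in this way with $11\blank1$, $111\blank1$, and so on. Each of these words has its predecessor as a facet several times, so the predecessor cannot be the missing facet of a box. Theorem \ref{thm:RS} will let us treat the whole sequence at once.
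\end{example}

\subsection{Ladders}

Fix $n\geq1$. The following lemma extends a calculation in \cite[\S2]{Doherty} from connections to arbitrary words.

\begin{lemma}\label{lem:critical}
Suppose that the $i$-th entry of a word $w$ is a letter occurring more than once. If $\delta$ is critical for $(i,0)$, then $w\delta$ is degenerate.
\end{lemma}

\begin{proof}
Let $j$ be the letter in question. Choose another position $l$ labelled $j$, with only blanks between $i$ and $l$. We treat the case $l>i$; the other is symmetric.

If $\delta_l=1$, then the $j$-th coordinate of $w\delta$ is constant, so $w\delta$ does not depend on the variable in position $i$. Otherwise there is a least $k$ with $i<k\leq l$ and $\delta_k\neq1$, and criticality gives $\delta_k=*$. If $k<l$, then $w\delta$ does not depend on the variable in position $k$. If $k=l$, it depends on the variables in positions $i$ and $l$ only through their maximum. In every case $w\delta$ is not injective.
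\end{proof}

\begin{definition}
A \emph{ladder} is a family of words $w_a=q\,j^a\,t$, where $j$ is a letter and $q,t$ are fixed strings, of one of two types.
\begin{itemize}
\item[(I)] We have $q=12\cdots(j-1)$, and $t$ contains neither blanks nor $j$. We put $a_0=1$, and the \emph{rungs} are the words $w_a$ with $a\geq2$.
\item[(II)] The string $q$ contains neither blanks nor $j$. The string $t$ begins with a blank, ends with a letter, and has $j$ as its first letter. We put $a_0=0$, and the \emph{rungs} are the words $w_a$ with $a\geq0$.
\end{itemize}
The \emph{rank} of the ladder is the triple consisting of the number of blanks in $t$, the length of $t$, and the length of $q$. Ranks are ordered lexicographically.
\end{definition}

Every non-identity word that does not end in a blank is a rung of exactly one ladder. If it has no blanks, then $j$ is its first repeated letter. Otherwise, $t$ is the part of the word which starts at the first blank.

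The $a$ positions occupied by $j^a$ form the \emph{block} of $w_a$. For $a>a_0$, the facets $w_a\bd_{i,0}$ with $i$ in the block all equal $w_{a-1}$; we call them \emph{block facets}. All other facets, including every facet of $w_{a_0}$, are \emph{side facets}. We use the same terms for the corresponding facets of any cube of the same dimension.

A cube of $\square^n_0$ \emph{precedes} a ladder if it lies in $\bd\square^n_0$, or is obtained by appending zero or more blanks to the identity or to a rung of a ladder of smaller rank.

\begin{lemma}\label{lem:order}
Every side facet of a rung precedes its ladder. In type \textup{(I)}, so does $w_1$.
\end{lemma}

\begin{proof}
A side facet outside $\bd\square^n_0$ is obtained by deleting a blank or a repeated letter from $q$ or $t$.

In type (I), the deleted entry must belong to $t$, and the result is a rung of a type (I) ladder with shorter $t$. The word $w_1$ is either the identity or a rung of such a ladder.

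In type (II), deleting an entry of $q$ gives a rung of a ladder with the same $t$ and shorter $q$. Suppose that we delete an entry of $t$, and then remove any final blanks. If the number of blanks has decreased, we have the identity or a rung of a ladder of smaller rank. If not, the part of the word starting at the first blank has become shorter, so again the rank has decreased.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one-cube}]
Put $u(12\cdots n\,\blank^k)=s^k(x)$ for $k\geq0$. This is a reflexive extension of $v$, and for $n=0$ it completes the proof.

For $n\geq1$, well-order the ladders compatibly with rank. We extend $u$ by transfinite induction, at each step adding the rungs of one ladder and the words obtained from them by appending blanks. By Lemma \ref{lem:order}, the domain of $u$ is at every stage a precubical subset closed under the outer degeneracy. The same lemma shows that, when we reach a ladder $(w_a)$, the map $u$ is already defined on all side facets, and on $w_1$ in type (I).

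Say that a cube $y$ of $K$, of the same dimension as $w_a$, has \emph{correct sides} if $y\bd=u(w_a\bd)$ for every side facet $\bd$. We define sets $S_a$ of such cubes for $a\geq a_0$:
\begin{itemize}
\item $S_{a_0}$ consists of the cubes with correct sides, which in type (II) are also required to be marked;
\item for $a>a_0$, the set $S_a$ consists of the marked cubes with correct sides whose block facets all lie in $S_{a-1}$.
\end{itemize}

\emph{Claim.} Let $a>a_0$, and let $i$ be in the block of $w_a$. Suppose that we are given $y_k\in S_{a-1}$ for each $k\neq i$ in the block, with $y_l\bd_{k,0}=y_k\bd_{l-1,0}$ for $k<l$. Then there is $y\in S_a$ with $y\bd_{k,0}=y_k$ for all these $k$.

The cubes $y_k$, together with the images under $u$ of the side facets of $w_a$, form an $(i,0)$-open box in $K$. Indeed, the side facets are compatible with each other because $u$ is a map, they are compatible with the $y_k$ because the $y_k$ have correct sides, and the $y_k$ are compatible with each other by assumption.

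To see that this box is comical, let $\delta$ be a proper critical face. If $\delta$ lies in a side facet, then its image is $u(w_a\delta)$, which is marked by Lemma \ref{lem:critical}. Otherwise, $\delta$ is obtained by setting some block coordinates to $0$. Its image then lies in $S_b$, where $b\geq1$ is the number of free block coordinates. In type (II), this image is marked. In type (I), position $i$ has a neighbour in the block, and criticality forces this neighbour to be free. Hence $b\geq2$, and the image is again marked.

The box has dimension at least $n+1\geq2$, so it has a marked filler $y$. It remains to show that $y'=y\bd_{i,0}$ lies in $S_{a-1}$. Each facet of $y'$ is also a facet of one of the cubes in the box. From this we read off that $y'$ has correct sides, and that its block facets, if any, are block facets of the $y_k$ and so lie in $S_{a-2}$. In type (I) with $a=2$, nothing more is required.

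In all other cases, $w_a$ has length at least $n+2\geq3$, and the $y_k$ are marked. The side facets of $w_a$ have dimension greater than $n$, so they are degenerate and their images are marked as well. Condition $(\mathrm M_m)$ now shows that $y'$ is marked. This proves the claim.

The sets $S_1,S_2,\dots$, with the block facets as face maps, form a semisimplicial set whose vertices are the elements of $S_1$. The claim for $a\geq2$ says that all its horns have fillers. We choose a vertex $z_1$ as follows. In type (I), take $z_1=u(w_1)$. In type (II), take any element of $S_1$, which is non-empty by the claim for $a=1$, and let $z_0\in S_0$ be its block facet.

Theorem \ref{thm:RS} gives $z_a\in S_a$ for $a\geq2$, all of whose block facets equal $z_{a-1}$. For each rung $w_a$ and each $k\geq0$, put
\[
u(w_a\blank^k)=s^k(z_a).
\]
These cubes are marked. The assignment commutes with faces for $k=0$ by construction, and for $k>0$ by the identities satisfied by $s$. It is therefore a reflexive extension of $u$, which completes the induction step.
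\end{proof}

\subsection{Existence of degeneracies}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct cubical sets $\varnothing=X^{-1}\subseteq X^0\subseteq\cdots$ and compatible reflexive maps $u_n\colon UX^n\to K$. We require that $X^n$ have no non-degenerate cubes above dimension $n$, and that $u_n$ be bijective in dimensions at most $n$.

Suppose that $u_{n-1}$ has been constructed. It is injective by Lemma \ref{lem:injective}. For each $x\in K_n$ outside its image, the facets of $x$ lift uniquely to $X^{n-1}$, and so determine a map $\bd\square^n_0=L\bd\square^n\to X^{n-1}$. Let $X^n$ be obtained by attaching a copy of $\square^n_0$ along each of these maps. Since $U$ preserves colimits, Proposition \ref{prop:one-cube} gives a reflexive extension $u_n$ which sends each new non-degenerate cube to the corresponding $x$. No other cubes of dimension at most $n$ have been added, so $u_n$ is bijective in those dimensions.

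Let $X$ be the union of the $X^n$. The resulting reflexive map $UX\to K$ is bijective and sends degenerate cubes to marked cubes. Transporting the markings of $K$ to $X$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:comical}
For a marked precubical set $K$, the following are equivalent:
\begin{enumerate}
\item $K$ underlies a minimal comical set;
\item $K$ underlies a comical set with both kinds of connections;
\item $K$ is semi-comical and admits an outer degeneracy.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications $(2)\Rightarrow(1)\Rightarrow(3)$ are immediate, and $(3)\Rightarrow(2)$ follows from Theorems \ref{thm:main} and \ref{thm:Doherty}.
\end{proof}

A \emph{cubical quasicategory} \cite{DKLS} is a cubical set with fillers for all open boxes of dimension at least two whose critical edge is degenerate.

\begin{corollary}
A precubical set $K$ underlies a cubical quasicategory if and only if it admits an outer degeneracy $s$ for which every open box of dimension at least two, with critical edge in $s(K_0)$, has a filler.
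\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency, mark the edges in $s(K_0)$ and all cubes of dimension at least two. The hypothesis is then $(\mathrm F_m)$ for $m\geq2$, while $(\mathrm M_m)$ is automatic for $m\geq3$. In the cubical set given by Theorem \ref{thm:main}, the degenerate edges are exactly those in $s(K_0)$.
\end{proof}

\section{The obstruction in the Kan case}\label{sec:kan}

A \emph{trivialization} of a precubical set $K$ is a map $f\colon|K|\to F$ to a CW complex, such that $(f,p)\colon|K|\to F\times|T|$ is a homotopy equivalence. Thus $K$ admits a trivialization when its James map is, up to homotopy, the projection from a product.

\begin{theorem}\label{thm:kan}
For a Kan precubical set $K$, the following are equivalent:
\begin{enumerate}
\item $K$ underlies a minimal cubical set;
\item $K$ underlies a cubical set with both kinds of connections;
\item $K$ admits an outer degeneracy;
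\item $K$ admits a trivialization.
\end{enumerate}
\end{theorem}

\begin{proof}
The first three conditions are equivalent by Corollary \ref{cor:comical}, applied to $K^\sharp$. They imply (4) by Lemma \ref{lem:split}.

Now let $f\colon|K|\to F$ be a trivialization. Put $P=U\Sing F$, and let $g\colon K\to P$ be the map adjoint to $f$. The composite
\[
|K|\xrightarrow{|g|}|P|\xrightarrow{(e,p)}|\Sing F|\times|T|\longrightarrow F\times|T|
\]
is $(f,p)$, and its last two factors are homotopy equivalences. Hence so is $|g|$.

By the small object argument, $g$ factors as a monomorphism $j\colon K\to K'$ followed by a map $\pi\colon K'\to P$ with the right lifting property against all monomorphisms. In particular, $\pi$ has a section $t$. Let $s_P$ be the outer degeneracy of $P$. We lift the map
\[
s_P\circ(\pi\otimes\id)\colon K'\otimes\square^1\to P
\]
along $\pi$ in two ways. Prescribing the identity at both ends gives an outer degeneracy $s'$ on $K'$. Prescribing the identity at one end and $t\pi$ at the other shows that $|\pi|$ is a homotopy equivalence.

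It follows that $|j|$ is a homotopy equivalence. Since $K$ is Kan, Proposition \ref{prop:extension} gives a retraction $r\colon K'\to K$ of $j$. Then $r\circ s'\circ(j\otimes\id)$ is an outer degeneracy on $K$.
\end{proof}

The obstruction cannot be detected by cubes of bounded dimension, even when there is a map $T\to K$ to supply units at the vertices.

\begin{example}\label{ex:twisted}
Fix $n\geq1$, and let $X_m$ be the group of integral cellular $n$-cocycles on $[0,1]^m$. These groups form a cubical set $X$, which is Kan because cocycles extend from an open box to the cube. Define a precubical set $K$ with the same cubes by keeping the operators $\bd_{i,0}$ and replacing each $\bd_{i,1}$ by its negative.

Multiplying the cube assigned to a face $\delta$ by $(-1)^k$, where $k$ is the number of entries of $\delta$ equal to $1$, identifies open boxes and fillers in $K$ with those in $UX$. Thus $K$ is Kan. It agrees with $UX$ in dimensions at most $n$, and the zero cocycles define a map $T\to K$.

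Suppose that $K$ had an outer degeneracy $s$. Let $b\in K_n=\mathbb Z$ be the image under $s$ of the unique $(n-1)$-cube. For $x\in\mathbb Z$, the cocycle $s(x)$ would take the values $x,-x$ on the facets in direction $n+1$, and $b,-b$ on the facets in each other direction. The cocycle condition would read
\[
(-1)^{n+1}\,2x+2b\sum_{i=1}^n(-1)^i=0,
\]
which cannot hold for all $x$. So $K$ admits no degeneracies.
\end{example}

\section{Homotopy theory with one degeneracy}\label{sec:homotopy}

Fix one of the model structures of Theorem \ref{thm:DKM}, and let $\mathcal C$ be its category of fibrant objects. Let $\mathcal R$ be the category of semi-comical sets with an outer degeneracy, subject to the same saturation and triviality conditions, and reflexive maps.

A \emph{homotopy} between maps of marked precubical sets is a map $K\otimes(\square^1)^\sharp\to K'$. A map in $\mathcal R$ is an \emph{equivalence} if it has an inverse, not necessarily reflexive, up to the equivalence relation generated by homotopy.

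\begin{theorem}\label{thm:model}
The functor $U\colon\mathcal C\to\mathcal R$ induces an equivalence between the $\infty$-categories obtained by inverting the weak equivalences of $\mathcal C$ and the equivalences of $\mathcal R$.
\end{theorem}

By Theorem \ref{thm:DKM}, the category $\mathcal R$ therefore presents the same homotopy theory as (saturated, $n$-trivial) complicial sets. We first compare the two classes of maps.

\begin{lemma}\label{lem:reflect}
A map $f\colon X\to Y$ in $\mathcal C$ is a weak equivalence if and only if $Uf$ is an equivalence.
\end{lemma}

\begin{proof}
By monoidality, $-\otimes(\square^1_0)^\sharp$ is a cylinder. A weak equivalence in $\mathcal C$ is thus a homotopy equivalence for this cylinder, and $U$ takes it to an equivalence.

For the converse, we may factor $f$ and so assume that it is a fibration. For a marked precubical set $A$, let $[A,X]$ be the cubical set whose $m$-cubes are the maps $LA\otimes(\square^m_0)^\sharp\to X$. These are the same as maps $A\otimes(\square^m)^\sharp\to UX$. Hence $U[A,X]$ depends functorially on $UX$, and a homotopy of maps $UX\to UY$ induces a homotopy $U[A,X]\otimes\square^1\to U[A,Y]$. It follows that $U[A,f]$ realizes to a homotopy equivalence. By Lemma \ref{lem:split}, the map $[A,f]$ is a weak equivalence of cubical sets.

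Each inclusion $(L\sqcap^m_{i,\eps})^\sharp\to(\square^m_0)^\sharp$ is a trivial cofibration, since it is obtained by filling a comical box and, for $m\geq2$, marking the new facet. Monoidality now shows that $[A,f]$ is a fibration, and that for each monomorphism $A\to B$ so is
\[
[B,X]\longrightarrow[A,X]\times_{[A,Y]}[B,Y].
\]
Since $[A,f]$ and $[B,f]$ are trivial fibrations, the displayed map is a trivial fibration, and hence is surjective on vertices. Thus $f$ has the right lifting property against $LA\to LB$. Such maps include the boundary inclusions and the maps which mark a single cube, so $f$ is a trivial fibration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
For $K\in\mathcal R$, let $RK$ be the cubical set whose $m$-cubes are the reflexive maps $c\colon U\square^m_0\to K$, with $c$ marked when $c(\id)$ is. Reflexive maps $UX\to K$ correspond naturally to maps $X\to RK$ of marked cubical sets. The counit $\epsilon\colon URK\to K$ is evaluation at the identity.

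Proposition \ref{prop:one-cube} says that $\epsilon$ has the right lifting property against each $\bd\square^m\to\square^m$. It also reflects markings, so it has the right lifting property against all monomorphisms of marked precubical sets. Therefore $URK$ inherits the extension properties of $K$, and $RK\in\mathcal C$. As in the proof of Theorem \ref{thm:kan}, we may choose a section of $\epsilon$ and lift the outer degeneracy of $K$ to a homotopy, which shows that $\epsilon$ is an equivalence.

By naturality of $\epsilon$ and Lemma \ref{lem:reflect}, the functor $R$ takes equivalences to weak equivalences. By the triangle identity and the same lemma, the unit $X\to RUX$ is a weak equivalence. So $U$ and $R$ become inverse equivalences after localization.
\end{proof}

\appendix

\section{Extensions into Kan precubical sets}\label{app:extension}

The homotopy theory of Kan precubical sets was studied by Antolini \cite{Antolini00}. We give a direct proof of the one fact that we need, whose semisimplicial analogue is in \cite{RS}.

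\begin{proposition}\label{prop:extension}
Let $A\subseteq B$ be an inclusion of precubical sets whose realization is a homotopy equivalence. Then every map from $A$ to a Kan precubical set $K$ extends to $B$.
\end{proposition}

Call a map \emph{anodyne} if it lies in the saturation of the open box inclusions. The pushout product for $\otimes$ of an open box inclusion and a boundary inclusion, in either order, is an open box inclusion. Hence the pushout product of an anodyne map and a monomorphism is anodyne. In particular, every face inclusion $\square^k\to\square^m$ is anodyne. So is the inclusion of the union of the facets $\bd_{i,0}$ in $\square^m$, for $m\geq1$.

For a simplicial set $Z$, define a precubical set $CZ$ as follows. A cube is a triple $(\rho,\tau,z)$, where $\varnothing\neq\rho\subseteq\tau$ are finite subsets of $\mathbb Q$ and $z$ is a simplex of $Z$ with vertices indexed by $\tau$. Its coordinates are the elements of $\tau\setminus\rho$, in increasing order. Setting a coordinate to $1$ adds it to $\rho$. Setting it to $0$ removes it from $\tau$ and replaces $z$ by the corresponding facet. This is a cubical subdivision of a variant of Segal's unravelling construction \cite{Segal}. The functor $C$ preserves colimits and monomorphisms.

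\begin{lemma}\label{lem:frame}
The functor $C$ takes horn inclusions to anodyne maps, and there is an anodyne map $\square^0\to C\Delta^0$.
\end{lemma}

\begin{proof}
Let $\Sigma^n$ be the simplicial complex whose simplices are the graphs of order-preserving maps from non-empty finite subsets of $\mathbb Q$ to $[n]$. The cubes of $C\Delta^n$ are the pairs $(\rho,\tau)$ of simplices $\rho\subseteq\tau$ of $\Sigma^n$.

We first show that an elementary expansion of subcomplexes of $\Sigma^n$ induces an anodyne map. Such an expansion adds two simplices $\tau$ and $\tau'=\tau\cup\{v\}$, when all other proper faces of $\tau'$ are present. Begin by attaching the cube $(\{v\},\tau')$ along the union of its facets $\bd_{i,0}$. Then attach the cubes $(\rho,\tau')$ for $\varnothing\neq\rho\subseteq\tau$, in decreasing order of $|\rho|$. Each is attached along the open box which omits $(\rho,\tau)$. This accounts for all the new cubes.

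The complex $\Sigma^0$ is obtained from the vertex $0$ by the expansions $(\tau,\tau\cup\{0\})$, taken in increasing order of $|\tau|$. This proves the second assertion.

For a horn $\Lambda^n_k$ with $n\geq1$, the missing simplices $\tau$ of $\Sigma^n$ are those whose image contains $[n]\setminus\{k\}$. Let $\tau^\circ$ be the part of $\tau$ not mapping to $k$. The rationals $r$ for which $\tau^\circ\cup\{(r,k)\}$ is a simplex form a non-empty open interval. Choose one such $r$, depending only on $\tau^\circ$, and put $v=(r,k)$. The missing simplices are then partitioned into pairs $(\tau,\tau\cup\{v\})$ with $v\notin\tau$.

Attach these pairs in lexicographic order of $(|\tau^\circ|,|\tau|)$. Removing a vertex of $\tau^\circ$ from $\tau\cup\{v\}$ gives a simplex which lies over the horn or belongs to a pair with smaller $\tau^\circ$. Removing any other vertex of $\tau$ gives a simplex of an earlier pair with the same $\tau^\circ$. So each attachment is an elementary expansion.
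\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extension}]
For a precubical set $A$, let $M(A)$ be the simplicial set whose $n$-simplices are the maps $A\otimes C\Delta^n\to K$. The functor $M$ takes colimits to limits. By Lemma \ref{lem:frame} and the pushout product property, it takes monomorphisms to Kan fibrations and anodyne maps to trivial fibrations.

The complex $M(A)$ is the limit of the complexes $M(\square^m)$, indexed by the category of cubes $\square^m\to A$. This diagram is Reedy fibrant, because the maps $M(\square^m)\to M(\bd\square^m)$ are Kan fibrations. So $M(A)$ is also its homotopy limit. All maps in the diagram are weak equivalences, since face inclusions are anodyne. The diagram therefore defines a local system of spaces on the classifying space of the category of cubes of $A$, and $M(A)$ is its space of sections. This classifying space is naturally homeomorphic to $|A|$, by barycentric subdivision.

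The local system on $|A|$ is the restriction of the one on $|B|$. Since $|A|\to|B|$ is a homotopy equivalence, the Kan fibration $M(B)\to M(A)$ is a weak equivalence, and so is surjective on vertices. Finally, a map $A\to K$ extends along the anodyne map $A\to A\otimes C\Delta^0$ to a vertex of $M(A)$. Lifting this vertex to $M(B)$ and restricting along $B\to B\otimes C\Delta^0$ gives the required extension.
\end{proof}

\end{document}
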